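# Optimal relocation laws for intermittent search in dimension 1, 2 and 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** An intermittent searcher alternates detection phases with blind relocations at speed $V$. Loverdo, Bénichou, Moreau and Voituriez optimized such a search over exponential relocation laws, using a decoupling approximation in dimension 2 and 3. We optimize it over all laws, without this approximation, for a target of radius $a$ in a domain of size $b\gg a$. In dimension 1 the minimal mean search time is asymptotic to $(4b/\pi^2V)\ln^2(b/a)$, and an inverse-square law attains it. In dimension 2 it is of order $b^2/(aV)$, without the factor $\sqrt{\ln(b/a)}$ of exponential strategies. The main result concerns dimension 3. For instantaneous detection, the unique optimum is to use the single relocation length $a/(2c)$, where $c=0.29795\ldots$ is Ziff's constant, and the minimal time is asymptotic to $8c\,b^3/(a^2V)$. This length remains optimal for slow ballistic detection, and is optimal within 1% for static detection at every reaction rate. For diffusive detection, intermittence pays if and only if $aV>2D$.

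## I. Introduction

Many searchers cannot move fast and detect at the same time. A foraging animal pauses to inspect its surroundings, and a vesicle must leave its molecular motor before it can react [2]. Blind relocations cost time, but they carry the searcher away from ground already examined. Which distribution of relocation lengths makes the search fastest? How much does the answer depend on the detection mechanism?

Loverdo et al. [1] studied these questions for exponential laws, with static, diffusive and ballistic detection. In the regime common to the three modes they found minimal times
$$\frac{2b}{V}\sqrt{\frac b{3a}},\qquad \frac{2b^2}{aV}\sqrt{\ln\frac ba},\qquad 2.18\,\frac{b^3}{a^2V}$$
in dimension 1, 2 and 3. The last two rest on a decoupling approximation, which their simulations show to be 10–20% too low in dimension 3.

Other families of laws have also been examined. In dimension 1, Lomholt et al. [3] obtained the order $b^{(3\alpha-2)/(2\alpha-1)}$ with stable laws of index $\alpha>1$, and truncation improves on these laws [2]. Guinard and Korman [4] determined, up to logarithms, the best cover time of an $n$-cycle with a given number of step lengths. They reached $O(n\log^3n)$ with a discrete inverse-square law. In dimension 2 and 3, Cauchy walks are optimal up to logarithmic factors for all target sizes at once [5,6]. To our knowledge, the leading term of the minimum over all laws was not known in any dimension.

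We obtain this minimum from the extremal characterization of mean hitting times [10]. In dimension 3 we build on the flux of a fixed-length walk to a sphere, found by Ziff [7] and derived by Majumdar, Comtet and Ziff [8]. Their formula gives the best fixed length below $2a$. The new point is that no other length, and no mixture of lengths, does as well.

We first define the model and derive general bounds. We then treat each dimension and each mode in turn. Table I gathers the results, and the longer calculations are in the appendix.

## II. Model and notations

### A. Model

Phase 1 lasts an exponential time of mean $\tau_1$. During it the target can be detected from the ball $B$ of radius $a$, in one of the three modes of [1].

- **Static mode:** the searcher rests, and reacts at rate $k$ if it is in $B$.
- **Diffusive mode:** it diffuses with coefficient $D$, and reacts as soon as it is in $B$.
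- **Ballistic mode:** it moves in a random direction at speed $v_l\le V$, and reacts as soon as it is in $B$.

Phase 2 is a blind straight flight at speed $V$ in a uniform direction. Its length has an **arbitrary** law $\nu$ on $(0,\infty)$, of finite mean $V\tau_2$. Successive phases are independent.

As in [1], the last two modes include $\tau_1=\infty$ (no intermittence) and $\tau_1=0$. For $\tau_1=0$ the target is found when a flight ends in $B$. We call this *instantaneous detection*.

The domain $\Omega$ is a periodic cube, or equivalently a reflecting cube with a centered target, as in the simulations of [1]. Its volume is that of the $d$-dimensional ball of radius $b$. The search starts in phase 1 from a uniform point.

### B. Notations

The mean search time is $t_m$. Its infimum over $\tau_1$ and $\nu$, which may depend on $b$, is $t_m^{opt}$. Asymptotic statements refer to $b\to\infty$ with the other parameters fixed, and $L=\ln(b/a)$. The cross section of $B$ is $\sigma=1,\ 2a,\ \pi a^2$ for $d=1,2,3$. Norms $\|\cdot\|$ are $L^2$ norms.

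A strategy is conveniently described by
$$\theta=\frac{\tau_2}{\tau_1+\tau_2},\qquad \rho(dr)=\frac{r\,\nu(dr)}{V\tau_2}.$$
These are the fraction of time spent in flight and the way this time is shared among lengths. For a function $u$ we set
$$F_u(r)=\frac1{2r}\Big\langle\int[u(x+r\mathbf n)-u(x)]^2dx\Big\rangle_{\mathbf n},\qquad F_u(\rho)=\int F_u\,d\rho,\qquad F_u^*=\sup_{r>0}F_u(r),$$
where $\mathbf n$ is a uniform unit vector.

### C. General equations

Let $P$ be the averaging operator of one flight. The backward equation for the mean time $t_1(x)$, starting from $x$ in phase 1, can be written
$$(1-\theta)(-D\Delta+k\mathbf 1_B)\,t_1+\frac{(1-P)t_1}{\tau_1+\tau_2}=1 .$$
Here $D=0$ in the static mode. For diffusive or instantaneous detection, the $k$ term is replaced by the condition $t_1=0$ on $B$.

The operator on the left is symmetric and nonnegative. Its quadratic form at $1-u$ is
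$$J(u)=(1-\theta)Q(u)+\theta VF_u(\rho)\le\max\{Q(u),VF_u^*\}.\tag{1}$$
In the static mode $Q=k\int_B(1-u)^2$. In the diffusive mode $Q=D\int|\nabla u|^2$, and for instantaneous detection $Q=0$. Outside the static mode we always require $u=1$ on $B$. The Cauchy–Schwarz inequality for this form gives
$$t_m=\sup_u\frac{\big[\int_\Omega(1-u)\big]^2}{|\Omega|\,J(u)},\qquad\text{that is,}\qquad \frac{|\Omega|}{t_m}=\inf_{\int_\Omega u=0}J(u).\tag{2}$$
If the operator is not invertible, one adds a positive constant to it and lets the constant decrease to zero.

In the ballistic mode, the first ratio in (2) is still a lower bound on $t_m$ (Appendix A). Here $u$ must be radial and Lipschitz outside $B$, and
$$Q(u)=\frac{v_l^2\tau_1}{d}\int_{|x|>a}|\nabla u|^2+2\sigma v_l\,[1-u(a^+)]^2.\tag{3}$$
Moreover, the mean volume scanned by time $t$ in this mode is at most $|B|(1+t/\tau_1)+\sigma v_lt$. Integrating the resulting bound on the survival probability gives
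$$t_m\ge\frac{(|\Omega|-|B|)^2}{2|\Omega|\,(\sigma v_l+|B|/\tau_1)}.\tag{4}$$

**Lower bounds.** Let $u\ge0$ be supported in the cube. Periodization can only increase its autocorrelation, so $F_u$ computed on $\Omega$ is at most $F_u$ computed on $\mathbb R^d$.

Now let $u$ be a fixed trial function on $\mathbb R^d$ that tends to zero at infinity, and put
$$T_\epsilon u=\min\{1,(u-\epsilon)_+/(1-\epsilon)\}.$$
This function has compact support, and $T_\epsilon$ multiplies $Q$ and $F$ by at most $(1-\epsilon)^{-2}$. Hence, uniformly over all strategies,
$$|\Omega|/t_m\le(1+o(1))\,J(u),\tag{5}$$
with $J(u)$ computed on $\mathbb R^d$.

**Upper bounds.** Take $\mu\in L^2(B)$ with $\int\mu=1$. Summing over the reciprocal lattice, define
$$I=\frac1{|\Omega|}\sum_{q\ne0}\frac{|\hat\mu(q)|^2}{\Psi(q)},\qquad\Psi(q)=\int\frac{\langle1-\cos(r\,q\cdot\mathbf n)\rangle}{r}\,\rho(dr).$$
Since $F_u(\rho)=|\Omega|^{-1}\sum\Psi|\hat u|^2$, every $u$ of mean zero satisfies
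$$1=\int(1-u)\mu+\int u\mu\le\|\mu\|\,\|1-u\|_{L^2(B)}+\sqrt{I\,F_u(\rho)} .$$
Then (2) gives
$$t_m\le|\Omega|\Big[\frac{\|\mu\|^2}{(1-\theta)k}+\frac I{\theta V}\Big],\tag{6}$$
without the first term for diffusive or instantaneous detection.

For the fixed laws used below in dimension 2 and 3, $I\to(2\pi)^{-d}\int|\hat\mu|^2/\Psi$. Indeed, $I$ is a Riemann sum with an integrable power singularity at the origin. At large $q$, $1/\Psi$ is bounded and Parseval's identity controls the tail.

## III. Dimension 1

### A. Instantaneous detection

#### 1. Lower bound

For $R\ge a$ and $L_R=\ln(b/R)\ge1$, let $u$ be $1-\ln(|x|/R)/L_R$, clipped to $[0,1]$. Clipping reduces increments, and
$$\int_{\mathbb R}(\ln|x+r|-\ln|x|)^2dx=\pi^2r.$$
Therefore
$$F_u^*\le\frac{\pi^2}{2L_R^2},\qquad\int u'^2\le\frac2{RL_R^2},\qquad\int_\Omega(1-u)\ge2b\Big(1-\frac1{L_R}\Big).$$
Whenever $Q(u)\le\pi^2V/(2L_R^2)$, equations (1) and (2) give, for every law,
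$$t_m\ge\frac{4b}{\pi^2V}\Big(\ln\frac bR-1\Big)^2.\tag{7}$$
For instantaneous detection we take $R=a$. The squared logarithm comes from sharing a fixed budget among scales, as in the blind search problem of [11].

#### 2. Optimal strategy

Take $\nu(dr)\propto dr/r^2$ on $[a,b]$, so that $\rho(dr)=dr/(rL)$, and take $\mu$ uniform. With $x_n=\pi na/b$,
$$|\Omega|I=\frac{2bL}\pi\sum_{n\ge1}\frac{(\sin x_n/x_n)^2}{nG_n},\qquad G_n=\int_{x_n}^{\pi n}\frac{1-\cos s}{s^2}\,ds .$$
For $n\le b/a$, $G_n$ is bounded away from zero and equals $\pi/2-O(x_n+1/n)$. These terms sum to $2L/\pi+O(1)$. For $n>b/a$ we have $G_n\ge\mathrm{const}/x_n$, and these terms sum to $O(1)$. With (6) and (7),
$$t_m^{opt}=\frac{4b}{\pi^2V}\,\big[L+O(1)\big]^2.\tag{8}$$

Conversely, any strategy attaining the leading term must share its flight time evenly among scales. To see this, take $g\ge0$ in $C_c^\infty(0,1)$ with $\int g=1$. Let $G(s)=\int_{-\infty}^sg$ and $u=1-G(\ln(|x|/a)/L)$. By dominated convergence, uniformly in $s$,
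$$2L^2F_u(ae^{sL})=\int L^2\Big[G\Big(s+\frac{\ln|y+1|}L\Big)-G\Big(s+\frac{\ln|y|}L\Big)\Big]^2dy\to\pi^2g(s)^2 .$$
Let $\bar\rho$ be a vague limit on $(0,1)$ of the law of $\ln(r/a)/L$ under $\rho$. Equation (2) forces $\int g^2d\bar\rho\ge(\int g)^2$, and by homogeneity the normalization of $g$ can be dropped.

Let $g$ increase to $1+\epsilon w$, with $w$ smooth on $[0,1]$. The case $\epsilon=0$ shows that $\bar\rho$ has mass one. The first order in $\epsilon$ then gives $\int w\,d\bar\rho=\int_0^1w$, so $\bar\rho$ is uniform.

### B. Static and diffusive modes

The bound (7) holds with $R=a$ in the static mode, and with $R=\max\{a,4D/(\pi^2V)\}$ in the diffusive mode.

In the static mode, minimizing (6) over $\theta$ gives
$$\sqrt{t_m}\le\sqrt{b/(ak)}+\sqrt{|\Omega|I/V},$$
at $\tau_1\sim\frac\pi2\sqrt{a/(kV)}$. In the diffusive mode we may take $\tau_1=0$. Thus (8) holds for every $k$ and every $D$.

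### C. Ballistic mode

If $v_l\tau_1\le aL$, equation (3) shows that (7) holds with $R=aL$. If $v_l\tau_1>aL$, equation (4) gives $t_m\ge(1-o(1))\,b/v_l$. These two bounds are attained by $\tau_1=0$ and $\tau_1=\infty$. Hence, uniformly in $v_l\le V$,
$$t_m^{opt}\sim\min\Big\{\frac b{v_l},\ \frac{4bL^2}{\pi^2V}\Big\}.$$

### D. Conclusion in dimension 1

The inverse-square law and the constant $4/\pi^2$ are common to all three modes. In the ballistic mode, intermittence is favorable below $v_l^c\sim\pi^2V/(4L^2)$. The threshold for exponential laws is only of order $V\sqrt{a/b}$ [1].

## IV. Dimension 2

### A. Equations

For $d=2,3$, the bound obtained from (1) and (5) is sharp. Appendix B proves that, for static, diffusive or instantaneous detection,
$$\lim_{b\to\infty}\frac{|\Omega|}{t_m^{opt}}=K,\qquad K=\inf_u\max\{Q(u),VF_u^*\}.\tag{9}$$
The infimum is over compactly supported $u\in L^2(\mathbb R^d)$. For instantaneous detection we write $K=V\kappa$. By scaling, $\kappa\propto a^{d-1}$.

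### B. Instantaneous detection

In dimension 2, equation (9) reads $t_m^{opt}\sim C_2\,b^2/(aV)$ with $C_2=\pi a/\kappa$. We bound $C_2$ on both sides, taking $a=1$.

The probability density $(1-|x|^2)^{-3/4}/(4\pi)$ on $B$ has constant potential $\pi\sqrt2/4$ in $B$ for the kernel $|x|^{-1/2}$ [12]. Let $u$ be this potential, normalized to equal 1 on $B$. Then
$$|\hat u(q)|\le8\,\frac{\Gamma(3/4)}{\Gamma(1/4)}\,|q|^{-3/2}.$$
Since $\int_0^\infty[1-J_0(qr)]\,dq/q^2=r$, we obtain $F_u^*\le64\pi/\Gamma(1/4)^4$.

Next take Linnik flights, with characteristic function $[1+(\ell|q|)^{3/2}]^{-1}$. By the same Bessel integral their mean length is $4\pi\ell/3^{3/2}$. For uniform $\mu$,
$$\pi I\to\frac{4\pi}{3^{3/2}}\big(\ell+2\beta\ell^{-1/2}\big),\qquad\beta=\int_0^\infty\frac{J_1(x)^2}{x^{5/2}}dx=\frac{\Gamma(\frac52)\Gamma(\frac14)}{2^{5/2}\Gamma(\frac74)^2\Gamma(\frac{11}4)}=0.627\ldots$$
Choosing $\ell=\beta^{2/3}$ gives
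$$2.69<\frac{\Gamma(1/4)^4}{64}\le C_2\le\frac{4\pi}{\sqrt3}\,\beta^{2/3}<5.32.\tag{10}$$

No exponential law reaches this order. If its mean is $\ell$, then $u=\mathbf 1_B$ gives $F_u(\rho)\le\pi a^2/\ell$. The function $1-\ln(|x|/a)/L$, clipped to $[0,1]$ and truncated to fit in $\Omega$, gives $F_u(\rho)\le(1+o(1))\pi\ell/L$, because $F_u(r)\le\frac r4\int|\nabla u|^2$. Hence $t_m\ge(1-o(1))\,b^2\sqrt L/(aV)$.

### C. Static, diffusive and ballistic modes

Equations (5) and (6) show that $0<K<\infty$ for every $k$ and $D$. Appendix B shows that $K\to V\kappa$ as $k\to\infty$ or $D\to0$. It also shows that the ballistic mode gives the same constant as $v_l\to0$.

### D. Conclusion in dimension 2

The factor $\sqrt{\ln(b/a)}$ is a cost of restricting to exponential laws. A law that does not depend on $b$ removes it. The optimal constant is given by (9) and bounded by (10), but we have not evaluated it in closed form.

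## V. Dimension 3

### A. Instantaneous detection

#### 1. Equations

Let $\psi(q)=1-\sin q/q$. Ziff's constant is [7–9]
$$c=-\frac1\pi\int_0^\infty\ln\frac{6\psi(q)}{q^2}\,\frac{dq}{q^2}=0.29795219\ldots\tag{11}$$
We choose the unit of length so that $a=2c$. The candidate flight length is then 1.

Let $Af(y)=\frac12\int_{y-1}^{y+1}f$, and let $X_n$ be the walk with steps uniform on $[-1,1]$. Let $\chi$ be the law of its ascending ladder heights, and put
$$W(y)=\frac1{\sqrt6}\sum_{j\ge0}\chi^{*j}\big((-\infty,y]\big),\qquad e(y)=y+c-W(y).$$
We use the following known facts.

- $W=0$ on $y<0$, $W(0)=1/\sqrt6$, $AW=W$ on $y>0$, and $e(+\infty)=0$ [8].
- $|1-\hat\chi(q)|^2=\psi(q)$. This is the Wiener–Hopf factorization [13].
- $e$ decays exponentially at $+\infty$, since $\chi$ has a density and bounded support [14]. So does $e'(y)=[e(y+1)-e(y-1)]/2$.

Our trial function is
$$u(x)=\frac{v(|x|)}{|x|},\qquad v(y)=y-W(y-a)+W(-y-a).\tag{12}$$
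It equals 1 in $B$ and $[c+e(|x|-a)]/|x|$ outside. The function $1-u$ is the stationary profile of [8].

For a radial function of this form, $\hat u(q)=2\pi\,\widehat{v'}(q)/q^2$. Plancherel's identity then gives
$$F_u(r)=\frac\pi{r^2}\int_0^rS(s)\,ds,\qquad S(s)=\int_{\mathbb R}[v(y+s)-v(y)]^2dy .\tag{13}$$
We shall prove that
$$\Phi(r)=\frac{2c}3r^2-\int_0^rS\ \ge0\qquad(r>0),\tag{14}$$
with equality only at $r=1$. In other words, $F_u$ has its unique maximum $2\pi c/3$ at the candidate length.

#### 2. Flights shorter than the diameter: $r\le2a$

Put $h(y)=W(y+r)-W(y)$, which vanishes for $y<-r$. Then
$$v(y+r)-v(y)=r-h(y-a)-h(-y-r-a).$$
For $r\le2a$ the last two terms are supported on opposite sides of $-r/2$, so
$$S=2\int_{-a-r/2}^\infty(r-h)^2.$$
The asymptote of $W$ gives $\int_{-a-r/2}^\infty(r-h)=r(a-c)=rc$. Hence $S=2cr^2-2\int_{\mathbb R}h(r-h)$.

The signed measure $h'$ has mass $r$ and exponential tails. Therefore
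$$2\int h(r-h)=\iint|x-y|\,h'(dx)h'(dy)=\frac1\pi\int_{\mathbb R}\frac{r^2-|\widehat{h'}|^2}{q^2}\,dq .$$
The renewal equation and the Wiener–Hopf factorization give $|\widehat{h'}|^2=(1-\cos qr)/(3\psi)$. Thus
$$S(r)=2cr^2+\frac1\pi\int_{\mathbb R}\Big[\frac{1-\cos qr}{3\psi(q)}-r^2\Big]\frac{dq}{q^2}.\tag{15}$$

The bracket integrates to zero over $0<r<1$, so $\Phi(1)=0$. Also
$$\frac{1-\cos q}{\psi}-3=q\,\frac d{dq}\ln\frac{6\psi}{q^2}.$$
An integration by parts and (11) give $S(1)=2c-2c/3$, so $\Phi'(1)=0$. Thus $\Phi$ and $\Phi'$ vanish at both 0 and 1.

Now expand $1/\psi=\sum_{n\ge0}(\sin q/q)^n$ in (15). In the terms $n\ge2$, replace $1-\cos qr$ by $1-\cos qr-q^2r^2/2$. This makes their sum absolutely integrable against $dq/q^2$. What remains, together with the term $-r^2$, is a finite multiple of $r^2$.

Let $p_n$ be the density of $X_n$. Using
$$\frac1\pi\int_{\mathbb R}\frac{1-\cos qr}{q^2}\Big(\frac{\sin q}q\Big)^ndq=\mathbb E\,(r-|X_n|)_+ ,$$
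we obtain, for some constant $C$,
$$S(r)=\frac r3+Cr^2-\frac23\int_0^r(r-t)\sum_{n\ge1}\big[p_n(0)-p_n(t)\big]\,dt.\tag{16}$$
Each $p_n$ is even and log-concave, hence nonincreasing for $t>0$. Moreover $p_2$ is strictly decreasing on $(0,2)$. So $\Phi''$ is strictly convex on $(0,2a)$.

By Rolle's theorem, $\Phi'$ vanishes at some $r_0\in(0,1)$. Then $\Phi''$ has a zero in $(0,r_0)$ and another in $(r_0,1)$, and by strict convexity it has no others. It follows that $\Phi'$ is positive on $(0,r_0)$, negative on $(r_0,1)$ and positive on $(1,2a]$. This proves (14) for $r\le2a$.

#### 3. Flights longer than the diameter: $r\ge2a$

Appendix C compares $e$ with an explicit quadratic and proves
$$\Phi'(r)\ge0.001+0.015\,(r-2a).\tag{17}$$
This completes the proof of (14).

#### 4. Results

By (5) and (14), every law satisfies $|\Omega|/t_m\le(1+o(1))\,2\pi cV/3$.

To attain this bound, take all flights of length 1. Then $Pu=(Av)(|x|)/|x|$. Since $1<2a$ and $AW=W$ on $(0,\infty)$, the bounded function $\mu_0=(1-P)u$ vanishes outside $B$. Its integral is $\lim_{q\to0}\psi\hat u=2\pi c/3$. For $\mu=\mu_0/\int\mu_0$ we get
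$$I\to\frac{F_u(1)}{(2\pi c/3)^2}=\frac3{2\pi c},$$
so (6) matches the lower bound. Restoring units, $\kappa=\pi a^2/(6c)$ and
$$\boxed{\;t_m^{opt}\sim8c\,\frac{b^3}{a^2V}=2.3836\ldots\frac{b^3}{a^2V},\qquad\ell^{opt}=\frac a{2c}=1.678\ldots a.\;}\tag{18}$$

The optimum is unique. The function $F_u$ is continuous. It stays away from its maximum as $r\to0$, where it tends to $\pi/6$ by (16), and as $r\to\infty$, by (17). So (5) shows that any sequence of strategies attaining (18) has $\rho$ converging weakly to the point mass at $\ell^{opt}$. In particular, the best exponential law has a strictly larger constant.

### B. Static mode

Use $\alpha u$ in (5), with $\alpha\in(0,1)$ chosen so that $k|B|(1-\alpha)^2=V\kappa\alpha^2$. Every strategy then has $t_m\ge(1-o(1))\,t_0$, where
$$t_0=\frac{b^3}{a^3}\bigg(\frac1{\sqrt k}+\sqrt{\frac{8ca}V}\bigg)^2 .$$
The density $\mu$ above is almost uniform: Appendix D gives $|B|\,\|\mu\|^2<1.01$. Take flights of length $\ell^{opt}$ and $\tau_1=\sqrt{a/(32c^3kV)}$. Equation (6) then gives
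$$t_m\le(1.01+o(1))\,t_0\qquad\text{for every }k.$$

### C. Diffusive mode

Pure diffusion takes the time $t_{diff}\sim|\Omega|/(4\pi Da)=b^3/(3Da)$. Let $u_0=\min\{1,a/|x|\}$. Every admissible $u$ in (9) satisfies
$$\int|\nabla u|^2=4\pi a+\int|\nabla(u-u_0)|^2,\tag{19}$$
so $K\ge4\pi Da$.

For $u_0$, the function $v$ in (13) is $y$ clipped to $[-a,a]$. Its increments lie in $[0,2a]$ and integrate to $2as$. Thus $S(s)\le4a^2s$, and $S(s)/s\to4a^2$ as $s\to\infty$. Hence $F_{u_0}^*=2\pi a^2$.

If $aV\le2D$, the truncations of $u_0$ therefore give $K=4\pi Da$.

If $aV>2D$, choose $r$ with $VF_{u_0}(r)>4\pi Da$, and suppose that $K=4\pi Da$. By (19), a minimizing sequence has $\nabla u_n\to\nabla u_0$ in $L^2$. Since $F_w(r)\le\frac r6\int|\nabla w|^2$ for any $w$, we get $VF_{u_n}(r)\to VF_{u_0}(r)>K$. This is a contradiction.

The limiting gain $t_{diff}/t_m^{opt}$ thus exceeds 1 if and only if
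$$a>a_c=2D/V.$$
For comparison, the estimate of [1] for exponential laws is $a_c\simeq6.5\,D/V$. As $D/(aV)\to0$, the optimal constant tends to that of (18), by Appendix B.

### D. Ballistic mode

The function (12) has $[1-u(a^+)]^2=1/(24c^2)<0.47$. Appendix D gives $\int_{|x|>a}|\nabla u|^2<0.73\,\pi a$.

If $v_l\tau_1\le4a$, equation (3) then yields $Q(u)<2\pi a^2v_l$. If $v_l\tau_1>4a$, equation (4) yields $|\Omega|/t_m\le(1+o(1))\frac83\pi a^2v_l$. For $v_l\le V/5$, both quantities are less than $V\kappa$. So (18) holds unchanged for all $v_l\le V/5$, and it is attained with $\tau_1=0$.

### E. Conclusion in dimension 3

A single flight length, independent of the target density, is optimal or nearly optimal in all three modes over the ranges above. No relocation law attains the approximate constant $2.18$. This agrees with the underestimate reported in [1].

## VI. Discussion and conclusion

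**Table I.** Minimal search times over all relocation laws, for $b\to\infty$.

| | $d=1$ | $d=2$ | $d=3$ |
|---|---|---|---|
| Instantaneous detection | $\dfrac{4b}{\pi^2V}\ln^2\dfrac ba$ | $C_2\dfrac{b^2}{aV}$, $2.69<C_2<5.32$ | $8c\,\dfrac{b^3}{a^2V}$ |
| Relocation law | $r^{-2}$ on $[a,b]$ | Linnik law, within a factor 2 | fixed length $a/(2c)$ |
| Static mode | same, for all $k$ | Eq. (9); same as $k\to\infty$ | between $t_0$ and $1.01\,t_0$, for all $k$ |
| Diffusive mode | same, for all $D$ | Eq. (9); same as $D\to0$ | Eq. (9); same as $D\to0$; gain iff $aV>2D$ |
| Ballistic mode | minimum of the first entry and $b/v_l$ | same as $v_l\to0$ | same for $v_l\le V/5$ |

The weak dependence on the detection mechanism found in [1] persists when the relocation law is free. The best law itself depends strongly on the dimension. On a line the searcher should give equal time to every scale between $a$ and $b$, while in space it should use one length only.

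Two questions remain open here: the value of $C_2$, and the exact crossover speed of the ballistic mode in dimension 2 and 3. All the lower bounds assume, as in [1], that the searcher has no memory of its previous directions.

## Appendix

### A. Variational bound in the ballistic mode

We adapt the even-parity principle of transport theory [15]. Let $N(x)$ be the mean number of detection phases completed without success. It vanishes on $B$. It is bounded, because each phase succeeds with a probability bounded below. Completions occur at rate $1/\tau_1$ and each is followed by a flight, so $t_1=(\tau_1+\tau_2)N$.

Put $\ell=v_l\tau_1$ and $g=1+PN$. For almost every direction $\mathbf n$, the set $\Omega\setminus B$ is a union of finite chords, of total cross section $\sigma$. On each chord, let $N_{\mathbf n}$ be the convolution of the restriction of $g$ with $\exp(-|s|/\ell)/(2\ell)$. Then $N=\langle N_{\mathbf n}\rangle_{\mathbf n}$.

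On a chord, $N_{\mathbf n}-\ell^2N_{\mathbf n}''=g$, with $\ell N_{\mathbf n}'=N_{\mathbf n}$ at the left end and $\ell N_{\mathbf n}'=-N_{\mathbf n}$ at the right end. Let $E_{\mathbf n}$ be the form
$$\int(\phi^2+\ell^2\phi'^2)+\ell\sum_{\rm ends}\phi^2,$$
integrated over chords. Then $E_{\mathbf n}(N_{\mathbf n},\phi)=(g,\phi)$.

For $\phi=1-u$, the average of $E_{\mathbf n}(\phi)$ is $\|\phi\|^2+\tau_1Q$, with $Q$ as in (3). Averaging $E_{\mathbf n}(\phi-N_{\mathbf n})\ge\|\phi-N_{\mathbf n}\|^2$ and using Jensen's inequality gives
$$\|\phi\|^2+\tau_1Q-2(g,\phi)+(g,N)\ge\|\phi-N\|^2\ge\big(\phi-N,P(\phi-N)\big).$$
With $g=1+PN$, this reduces to $\int N\ge2\int\phi-(\tau_1+\tau_2)J(u)$. Optimizing over multiples of $\phi$ gives the claim.

### B. Proof of (9) and of its limits

The inequality $\limsup|\Omega|/t_m^{opt}\le K$ follows from (5). For the converse, let $K_\Omega$ be the infimum of $\max\{Q,VF^*\}$ over mean-zero functions on $\Omega$.

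**Minimax on $\Omega$.** Fix $K'<K_\Omega$. Consider the convex, lower semicontinuous functionals $Q$, $VF_u(r)$ for $r>0$, and $VF_u(\rho_0)$, where $\rho_0$ comes from an exponential law. We set $Q=\infty$ when its constraint fails.

Their sublevel sets at height $K'$ have empty intersection, and the last one is weakly compact. So finitely many of them already have empty intersection. Separation in finite dimension gives a convex combination of these functionals that is at least $K'$ wherever $Q$ is finite.

Its weights define $\theta$ and $\rho$, after an arbitrarily small perturbation if $\theta$ is 0 or 1. For instantaneous detection, raising $\theta$ to 1 only increases $J$. By (2), $|\Omega|/t_m^{opt}\ge K_\Omega$.

**Passage to $\mathbb R^d$.** Take near-minimizers $u$ for $K_\Omega$, along a sequence realizing $\liminf K_\Omega$. For $d\ge2$, the average $\langle1-\cos(q\cdot\mathbf n/s)\rangle$ is bounded below on $|q|\ge s$. The bound on $F_u(1/s)$ therefore gives $\|u_{\ge s}\|^2\le C/s$ for the part of $u$ with frequencies $|q|\ge s$.

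Cauchy–Schwarz on dyadic shells then bounds the remaining part uniformly by $C's^{(d-1)/2}$. Choose $s$ so that this is at most $\epsilon$. Then $0\le T_\epsilon u\le|u_{\ge s}|/(1-\epsilon)$.

The functions $T_\epsilon u$, extended by zero outside the cube, thus have a weak limit point $w\in L^2(\mathbb R^d)$. Lower semicontinuity on bounded regions gives
$$\max\{Q(w),VF_w^*\}\le(1-\epsilon)^{-2}\liminf K_\Omega .$$
A smooth cutoff at radius $R$ increases $\sqrt Q$ and $\sqrt{F^*}$ by at most $O(\|w\|R^{-1/2})$. Hence $K\le\liminf K_\Omega$, which proves (9).

**Limits.** Given $u$, average it over rotations, mollify it radially at scale $\epsilon a$, and dilate it by $1/(1-\epsilon)$. The resulting smooth function $u^\epsilon$ has $F_{u^\epsilon}^*\le(1-\epsilon)^{1-d}F_u^*$. It equals 1 on $B$ if $u$ does.

- In the diffusive mode $K\ge V\kappa$, and $Q(u^\epsilon)\to0$ as $D\to0$. So $K\to V\kappa$.
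- In the ballistic mode, $Q(u^\epsilon)\to0$ as $v_l\to0$, uniformly for $v_l\tau_1\le a$. For $v_l\tau_1>a$, equation (4) gives $|\Omega|/t_m=O(v_l)$. The choice $\tau_1=0$ attains $V\kappa$.
- In the static mode $K\le V\kappa$. A near-minimizer has $\|1-u\|_{L^2(B)}=O(k^{-1/2})$, so $u^\epsilon\ge1-C_\epsilon k^{-1/2}$ on $B$. Dividing by this number and clipping at 1 gives an admissible function for $\kappa$. So $K\to V\kappa$ as $k\to\infty$.

### C. Long flights in dimension 3: proof of (17)

We keep $a=2c$ and put $\gamma=1-3c=0.106143\ldots$. The norms of $e$, $e_0$, $\delta$, $\eta$, $\zeta$ and $\omega$ are taken on $(0,\infty)$.

#### 1. Approximation of $e$

Define $e_0(y)=y+c$ for $y<0$, $e_0(y)=0$ for $y>1$, and
$$e_0(1-x)=-\frac\gamma{12}+\frac{cx}2-\frac{x^2}4\qquad(0\le x\le1).$$
Then $\int_0^1e_0=-\gamma/6$ and
$$\|e_0\|^2=\frac{\gamma^2}{36}+\frac{(1-2c)^2}{192}+\frac1{2880}<0.0389^2 .$$

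Let $M(t)=(1-|t|)_+^2/4$, so that $\hat M=\psi/q^2$ and $(M*f)''=(A-1)f$. On $(0,\infty)$ we have $(A-1)e=0$. Thus $M*e$ is affine there, and it vanishes because it decays.

Put $\eta=(A-1)e_0$ and $\zeta=M*e_0$. Both vanish for $y>2$. For $0<w<1$,
$$\eta(2-w)=\frac{w(-\gamma+3cw-w^2)}{24},\qquad\zeta(2-w)=\frac{w^3(-10\gamma+15cw-3w^2)}{1440}.$$
The last quadratic factor has modulus at most $10\gamma$. On $(0,1)$, $\eta=0$ and $\zeta$ is affine, with $\zeta(0)=(195c-58)/1440$ and $\zeta(1)=(45c-13)/1440$. Consequently
$$\|\eta\|=\frac1{24}\sqrt{\frac{93c^2-57c}{10}+\frac{92}{105}}<0.00246,\qquad\|\zeta\|<0.00034 .$$

The difference $\delta=e-e_0$ is supported in $[0,\infty)$, where it satisfies $(1-A)\delta+6M*\delta=\eta-6\zeta$. The symbol $\psi(q)(1+6/q^2)$ of this operator is at least $5/6$:

- for $|q|\le\pi$ it is at least $(1-q^2/20)(1+q^2/6)\ge1$;
- for $\pi\le|q|\le2\pi$ we have $\psi\ge1$;
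- for $|q|\ge2\pi$ we have $\psi\ge1-1/(2\pi)$.

Taking the scalar product with $\delta$ gives
$$\|\delta\|\le\tfrac65\big(\|\eta\|+6\|\zeta\|\big)<0.0055,\qquad\|e\|<0.0444.\tag{20}$$

#### 2. Bound on $S$

Write $v=c\,\mathrm{sgn}+z+\tilde e$. Here $z(y)=(y-c\,\mathrm{sgn}\,y)\mathbf 1_{|y|<a}$, and $\tilde e$ is the odd function equal to $e(y-a)$ for $y>a$ and to zero on $(-a,a)$. Note that $\int_0^az=0$ and $\int z^2=4c^3/3$.

Let $r=2a+s$ with $s\ge0$, and expand the square in (13). The function $z$ does not overlap its translate by $r$. The squared norm of the increment of $\tilde e$ is at most $8\|e\|^2$. The cross terms are
$$8c\int_0^{r-a}e-4\int_{-a}^az(x)\,e(x+r-a)\,dx.$$
Hence
$$S(r)\le4c^2r+\frac{8c^3}3+8\|e\|^2+\int_0^\infty\omega e,\tag{21}$$
where $\omega=8c$ on $(0,s)$, $\omega(s+t)=4(3c-t)$ for $0<t<4c$, and $\omega=0$ beyond. In particular,
$$\|\omega\|^2=64c^2s+\frac{448c^3}3\le(2+1.43\,s)^2 .$$

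For $s\le1$ and $w=1-s$, direct integration gives
$$\int_0^\infty\omega e_0=-\frac{4c\gamma}3+\frac{w^2s^2}{12}+\frac w3\Big[-c\gamma+\Big(3c^2+\frac\gamma2-\frac14\Big)w-\Big(2c-\frac12\Big)w^2\Big].$$
The three coefficients in the bracket are $-0.03162\ldots$, $0.06939\ldots$ and $-0.09590\ldots$, so its maximum is below $-0.019$. Also $w^2s\le4/27$ and $4c\gamma/3=0.04216\ldots$. For $s\ge1$ the integral equals $-4c\gamma/3$. In both cases,
$$\int_0^\infty\omega e_0\le-0.0484+0.019\,s .$$

Inserting this and (20) in (21),
$$S(r)-4c^2r\le0.0706+0.0158-0.0484+0.019\,s+0.0055\,(2+1.43\,s)\le0.0490+0.027\,s .$$
On the other hand,
$$\frac{4c}3r-4c^2r=\frac{4c\gamma}3(4c+s)\ge0.0502+0.042\,s.$$
Subtracting gives (17).

### D. Static and ballistic modes in dimension 3

**The density $\mu$.** Let $p=1-a$. At radius $x<a$,
$$\mu_0(x)=\frac1{2x}\int_{p-x}^{p+x}W=p+c-\frac{H(x)}{2x},\qquad H(x)=\int_{p-x}^{p+x}e .$$
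For $x\le p$, equation (20) gives $|H|<0.045$.

For $x>p$, the part of $H$ over $y<0$ lies in $[0,0.04]$. The other part is $\int_0^te$ with $0.8<t\le1$. It exceeds $-0.045$ by (20). It is also at most $-\gamma/6+\gamma/60+0.0055<0$, because $e_0\ge-\gamma/12$ on $[0.8,1]$. So again $|H|<0.045$.

The variance of $\mu_0$ over $B$ is therefore at most $3(0.045)^2/(4a^2)<0.0043$. Its mean is $1/(16c^2)>0.70$. This gives $|B|\,\|\mu\|^2<1.01$.

**The gradient of $u$.** From $e'(y)=[e(y+1)-e(y-1)]/2$ we get
$$\|e'\|\le\sqrt{[(1-c)^3+c^3]/12}+\|e\|<0.221.$$
Since $v(a^+)=a-1/\sqrt6$,
$$\int_{|x|>a}|\nabla u|^2=4\pi\Big[\|e'\|^2+\frac{(a-1/\sqrt6)^2}a\Big]<0.73\,\pi a .$$
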